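# The Smoothed Complexity of Kemeny and Slater Rankings under All Neutral Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Xia and Zheng (2021) proved that, unless NP = RP, Kemeny rankings cannot be computed in smoothed polynomial time under any preference model that is neutral, is efficiently samplable, and has a non-negligible 3-cycle component. The last condition excludes the Impartial Culture (IC), for which they later conjectured hardness.

We prove that Kemeny and Slater are hard under **every** neutral model, assuming a weak form of the Kesten–Stigum conjecture for the stochastic block model. This confirms their conjecture under that assumption. The exponential form of the assumption rules out time $\exp(m^{2/3-\epsilon})$ for $m$ alternatives, and we give an algorithm for IC showing that the exponent $2/3$ is optimal. Assuming only NP ≠ RP, we show that three voters suffice for smoothed hardness under Mallows noise.

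## 1 Introduction

Optimal consensus rankings under the Kemeny and Slater rules are NP-hard to compute (Bartholdi, Tovey, and Trick 1989; Alon 2006; Conitzer 2006). Smoothed analysis (Spielman and Teng 2004) asks whether such hardness survives random noise, and Baumeister, Hogrebe, and Rothe (2020) proposed to study this question in social choice.

Xia and Zheng (2021) gave the first answer. They proved that Kemeny has no smoothed poly-time algorithm, unless NP = RP, when the preference model satisfies three conditions:

- (i) its distributions can be sampled in polynomial time;
- (ii) it is neutral;
- (iii) in one of its distributions, the expected majority margins along some 3-cycle sum to at least $1/\mathrm{poly}(m)$.

For Slater they needed a further condition (iv) on co-cycles. Xia and Zheng (2022) extended the Kemeny result to the decision version under the same conditions. They asked for a classification of the hard models, and conjectured that Kemeny is hard on average.

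These proofs use (iii) to write a hard instance into the *expected* margins. Under IC all expected margins are zero, so that method does not apply.

> *Is there any neutral model under which Kemeny or Slater rankings are easy to compute?*

**Our Model.** We work in the framework of Xia (2020). An adversary assigns to each of $n$ voters a distribution from a set $\Pi_m$ of distributions over rankings, and the votes are drawn independently. Our main lower bound applies to *errorless* algorithms, which may give up but never answer incorrectly. This covers the algorithms considered in both papers of Xia and Zheng.

**Our Contributions.** Theorem 1 answers the question negatively, assuming that communities in a stochastic block model cannot be detected efficiently far below the Kesten–Stigum threshold (Hypothesis 1). Conditions (i), (iii), and (iv) are all removed. Moreover, no errorless poly-time algorithm finds an optimal ranking even with inverse-polynomial probability.

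Theorem 2 gives an errorless algorithm for IC that runs in time $\exp(m^{2/3+o(1)})$ when there are sufficiently many voters. This matches the lower bound that Theorem 1 gives under the exponential form of the hypothesis.

Theorem 3 assumes only NP ≠ RP. For Mallows models and other concentrated models, it lowers the number of voters needed for Kemeny hardness from at least $m^{11}$ to three, which is optimal.

**Related Work and Discussions.** Hypothesis 1 is a stronger assumption than NP ≠ RP, and we do not prove Theorem 1 from NP ≠ RP. Doing so would base errorless average-case hardness in NP on worst-case hardness, which is a long-standing open problem. Non-adaptive reductions cannot achieve this unless coNP ⊆ NP/poly (Bogdanov and Trevisan 2006).

Several ingredients come from earlier work:

- Proving that certification is hard by planting an undetectable solution follows Bandeira, Kunisky, and Wein (2020) and Bandeira et al. (2021).
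- Our planted structure is in the spirit of the digraphs of Charikar, Makarychev, and Makarychev (2007), which exhibit a logarithmic gap between cuts and rankings.
- The noise estimate in Claim 3 extends the dyadic argument of de la Vega (1983).
- Theorem 2 follows the plan of Braverman and Mossel (2008): first localize the optimum, then use dynamic programming.
- Theorem 3 applies the standard cloning of alternatives to the three-voter NP-hardness proved by Peters (2026) and Madarasi (2026).

## 2 Preliminaries

**Basics of Voting.** A profile $P$ is a list of $n$ rankings of $m$ alternatives. Its margin matrix $w_P$ has $(a,b)$ entry equal to the number of voters with $a\succ b$ minus the number with $b\succ a$. We write $\mathrm{KT}(R,R')$ for the number of pairs on which two rankings disagree.

For an antisymmetric matrix $M$, let
$$H_M(R)=\sum_{a\succ_R b}M_{ab},\qquad F(M)=\max_R H_M(R).$$
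The function $F$ is a seminorm, and $F(M)\le\sum_{a<b}|M_{ab}|$. Every principal submatrix satisfies $F(M[S])\le F(M)$: insert the remaining alternatives one at a time, at the top or at the bottom, whichever is better. A *tournament* is an antisymmetric matrix with entries $\pm1$ off the diagonal.

**Definition 1 (Problems).** *Kemeny Ranking* asks for a maximizer of $H_{w_P}$, and *Slater Ranking* for a maximizer of $H_{\mathrm{sgn}(w_P)}$. Given a threshold $\tau$, *Kemeny Score* asks whether
$$\min_R\sum_{R'\in P}\mathrm{KT}(R,R')=\tfrac n2\tbinom m2-\tfrac12F(w_P)\le\tau .$$

**Definition 2 (Models).** A *model* is a series $(\Pi_m)_{m\ge3}$ of nonempty sets of distributions over rankings. It is *neutral* if each $\Pi_m$ is closed under renaming the alternatives. An algorithm is *smoothed poly-time* if it is always correct and its expected runtime is $\mathrm{poly}(m,n)$, uniformly over $\vec\pi\in\Pi_m^n$.

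**Example 1.** IC is the model whose only distribution is the uniform one. It is neutral and violates (iii). Condition (iii) also fails whenever every distribution gives each ranking and its reverse the same probability.

**Definition 3 (Errorless algorithms).** An *errorless* algorithm has a worst-case time bound and, on every input, returns either a correct answer or $\bot$. Its *success probability* is the infimum of $\Pr[\text{output}\ne\bot]$ over $\vec\pi\in\Pi_m^n$. For Kemeny Score, the infimum is also over $\tau$.

By Markov's inequality, truncating a smoothed poly-time algorithm gives an errorless poly-time algorithm with success probability $1-1/m$.

**The Stochastic Block Model.** Let $K$ be a fixed symmetric $q\times q$ matrix with zero row sums. In $\mathrm{SBM}_N(K)$, each of $N$ vertices receives an independent uniform label $x_a\in[q]$. Each edge $ab$ then appears independently with probability $\frac12(1+K_{x_ax_b}/\sqrt N)$. The signal strength is $\lambda(K)=\|K\|/q$, where $\|\cdot\|$ is the operator norm.

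An algorithm *detects* $K$ if it distinguishes $\mathrm{SBM}_N(K)$ from $G(N,\frac12)$ with error probability $o(1)$. The Kesten–Stigum conjecture predicts that efficient detection is impossible when $\lambda(K)<1$. It goes back to Decelle et al. (2011) for sparse graphs, and to Lesieur, Krzakala, and Zdeborová (2015) for this dense setting. We need much less than the sharp threshold.

**Hypothesis 1 (Weak Kesten–Stigum).** There is $\lambda_0>0$ such that no randomized poly-time algorithm detects any fixed positive semidefinite $K$ with zero row sums and $\lambda(K)\le\lambda_0$. The *exponential form* asserts the same for time $\exp(N^{1-\epsilon})$, for every $\epsilon>0$.

As evidence, the general lower bound of Kunisky (2024) shows that polynomials of degree $O(N/\log N)$ cannot strongly separate the two distributions when $\lambda(K)<1$. We do not assume that low-degree bounds imply hardness in general, which is false (Mao 2026).

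**Tools.** A random variable $\xi$ is *subgaussian* here if $\mathbb Ee^{x\xi}\le e^{x^2/2}$ for all $x$. Examples are a standard Gaussian $Z$, the variable $|Z|-\mathbb E|Z|$, and any $\pm1$ variable minus its mean. We use the following standard facts.

- **(T1)** A weighted sum of independent subgaussians, with squared weights summing to $\sigma^2$, exceeds $\sigma\sqrt{2\Lambda}$ with probability at most $e^{-\Lambda}$.
- **(T2)** An $r\times r$ antisymmetric matrix with independent subgaussian entries above the diagonal has norm $O(\sqrt r+x)$ with probability at least $1-2e^{-x^2}$ (Vershynin 2018, Theorem 4.4.5).
- **(T3)** Let $Y$ be a uniform sign vector, and obtain $Y'$ by resampling each coordinate with probability $\frac12$. Then $\Pr[Y\in B,\,Y'\in A]\ge\Pr[Y\in A]^2\Pr[Y\in B]^2$ for all sets $A,B$. This is reverse hypercontractivity (Mossel et al. 2006).
- **(T4)** The $\ell\times\ell$ matrix with $h_{ij}=1/(j-i)$ and $h_{ii}=0$ has norm at most $\pi$. This is Hilbert's inequality.

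We describe algorithms with real arithmetic. Rounding to polynomially many bits changes the probabilities below by exponentially small amounts, and every test used for correctness has slack. Throughout, $m$ is sufficiently large.

## 3 Smoothed Hardness of Kemeny and Slater under All Neutral Models

**Theorem 1 (Smoothed Hardness under All Neutral Models).** *Assume Hypothesis 1, and fix any neutral model and any integer $k\ge1$.*

*(a) No errorless poly-time algorithm solves Kemeny Ranking, or Slater Ranking, with success probability at least $m^{-k}$ for $n=m^{4k+16}$ and all large $m$.*

*(b) No errorless poly-time algorithm solves Kemeny Score with success probability at least $1-1/m$ for $n=m^{20}$ and all large $m$.*

*In particular, none of the three problems has a smoothed poly-time algorithm. Under the exponential form of Hypothesis 1, (a) and (b) hold for time $\exp(m^{2/3-\epsilon})$, for every $\epsilon>0$.*

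**Proof.** Suppose that Alg is such an algorithm, and set $k=1$ in case (b).

The idea is as follows. Under IC, the margins among $N=m^{2/3}$ alternatives of nearly equal strength behave like independent noise. We hide a given tournament $Y$ in such a window. A globally optimal ranking must be nearly optimal inside a typical window, so Alg can certify that $F(Y)=O(N^{3/2})$ for most $Y$. We then construct a block model of arbitrarily small signal strength that violates this bound.

The proof has five steps. Claims 1–3 are proved in the Appendix.

**Step 1. Pass to IC and then to a Gaussian matrix.** Fix $\pi\in\Pi_m$ and give each voter an independent, uniformly random renaming of $\pi$. The resulting profile is exactly IC. By neutrality and averaging, Alg achieves its success guarantee under IC.

Let $g_a$ and $Z_{ab}=-Z_{ba}$ (for $a<b$) be independent standard Gaussians, and put
$$G_{ab}=g_a-g_b+Z_{ab}.$$
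We say that a profile $P$ *matches* $G$ if $\mathrm{sgn}(w_P)=\mathrm{sgn}(G)$ and every entry of $\sqrt{3/n}\,w_P-G$ is at most $m^{-2}$ in absolute value.

**Claim 1.** *For $n\ge m^{20}$ there is a randomized poly-time map from antisymmetric matrices to $n$-profiles with the following property. On input $G$, its output is within total variation distance $\eta$ of IC and matches $G$ with probability at least $1-\eta$, where $\eta=O(m^3n^{-1/4})+e^{-\Omega(m)}$.*

For our choice of $n$, we have $\eta=O(m^{-k-1})$.

Let $f(x)=x$ for Kemeny and $f(x)=\mathrm{sgn}(x)$ for Slater, and put $W=f(G)$ entrywise. If $P$ matches $G$, then every optimal ranking $R$ of $P$ satisfies
$$H_W(R)\ge F(W)-1.\tag{1}$$

Let $\mu(x)=\mathbb Ef(x+Z)$ for a standard Gaussian $Z$. In both cases $\mu$ is odd, increasing, and 1-Lipschitz, and $\mu(x)\ge x/2$ on $[0,1]$. Given $g$,
$$W_{ab}=\mu(g_a-g_b)+\xi_{ab},$$
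where the $\xi_{ab}$ with $a<b$ are independent and subgaussian.

**Step 2. Isolate a window of alternatives.** Let $N=m^{2/3}$, and number the alternatives so that $g_1>\dots>g_m$. This numbering is private: the map of Claim 1 and Alg always receive the original names. Call $g$ *regular* if

- (R1) $g_a-g_b\ge(b-a)/m$ whenever $b-a\ge N$;
- (R2) $g_a-g_b\le7N/m$ whenever $m/4<a<b\le m/2+N$ and $b-a\le N$.

**Claim 2.** *The vector $g$ is regular with probability $1-e^{-\Omega(m^{1/3})}$.*

For the rest of the proof, $N$ is a power of 4, so that $m=N^{3/2}$ is an integer. For $t\in\mathbb Z$, define the window $S_t=\{a\in[m]:t<a\le t+N\}$. Let $T$ be the set of integers in $(m/4,m/2]$.

Given a ranking $R$, let $R^t$ list first the alternatives $a\le t$, then $S_t$, and then the rest, keeping the order of $R$ within each part. The cost of this change is
$$\delta_t(R)=H_W(R)-H_W(R^t).$$
The window is contiguous in $R^t$, so it can be reordered without affecting any other pair. Hence, for every $W'$ that agrees with $W$ outside $S_t\times S_t$,
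$$F(W')\ \ge\ H_W(R)-\delta_t(R)-H_{W[S_t]}(R)+F(W'[S_t]).\tag{2}$$

The next claim is the main estimate. It loses no logarithmic factor, which is essential in Step 5.

**Claim 3.** *There is an absolute constant $C_0$ such that, for every regular $g$, the following hold with probability $1-e^{-\Omega(N)}$:*

*(a) $F(W[S_t])\le C_0m$ for all $t\in T$;*

*(b) for every $R$ satisfying (1), at least nine tenths of the $t\in T$ have $\delta_t(R)\le C_0m$.*

To *embed* an $N\times N$ tournament $Y$, sample $g$, $Z$, and a uniform $t\in T$. Replace $Z_{t+i,t+j}$ by $Y_{ij}|Z_{t+i,t+j}|$ for all $i,j\in[N]$. Call the resulting matrices $G^Y$ and $W^Y=f(G^Y)$. If $Y$ is uniformly random, then $(g,G^Y)$ has the law of $(g,G)$ and is independent of $t$.

**Claim 4.** *For every $Y$, every regular $g$, and every $t\in T$, we have $F(W^Y[S_t])\ge F(Y)/2-7m$ with probability at least $1-e^{-N}$.*

*Proof.* Let $\kappa=\sqrt{2/\pi}$ for Kemeny and $\kappa=1$ for Slater. By (R2), the mean of $W^Y_{t+i,t+j}$ is within $12N/m$ of $\kappa Y_{ij}$. For Slater this holds because the sign differs from $Y_{ij}$ only if $|Z_{t+i,t+j}|\le7N/m$.

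An optimal ranking of $Y$ therefore has expected value at least $F(Y)/2-6N^3/m=F(Y)/2-6m$ on $W^Y[S_t]$. By (T1), it falls short of its mean by more than $m$ with probability at most $e^{-m^2/N^2}=e^{-N}$. ∎

**Step 3. Use Alg to certify an upper bound on $F(Y)$.** Put $p=m^{-k}/2$. We construct a *weak certifier*. This is a randomized algorithm such that, for some constant $C_2$,

- it accepts a uniformly random $Y$ with probability at least $p$;
- it accepts each $Y$ with $F(Y)\ge C_2m$ with probability $e^{-\Omega(N)}$.

*Case (a).* Embed $Y$, map $G^Y$ to a profile $P$ by Claim 1, and run Alg on $P$. Accept if and only if all of the following hold:

- $g$ is regular and $P$ matches $G^Y$;
- Alg returns a ranking $R$;
- $\delta_t(R)\le C_0m$ and $H_{W^Y[S_t]}(R)\le C_0m$, where $\delta_t$ is computed in $W^Y$.

Let $Y$ be uniform. With probability at least $m^{-k}-2\eta-e^{-\Omega(m^{1/3})}$, the first two conditions hold and so do the conclusions of Claim 3 for $W^Y$. Since $t$ is independent of $(g,G^Y,P,R)$, the third condition then holds with probability at least $0.9$. So the acceptance probability is at least $p$.

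Now let $Y$ be arbitrary. Alg is errorless, so acceptance implies (1) for $W^Y$. Applying (2) with both matrices equal to $W^Y$ gives $F(W^Y[S_t])\le2C_0m+1$. If $F(Y)\ge(4C_0+16)m$, then by Claim 4 this has probability at most $e^{-N}$.

*Case (b).* We first estimate $F(G)$. Map $G$ to a profile $P$, and let $F_P=\sqrt{3/n}\,F(w_P)$. For $i=0,\dots,300m$, ask Alg whether $F_P\ge im$. Each question is an instance of Kemeny Score whose threshold does not depend on $P$.

Let $C_1=60201$. Say that the estimate *succeeds* if $P$ matches $G$ and the answers, together with $F_P\ge0$, confine $F_P$ to an interval of length at most $C_1m$. The midpoint of that interval is then within $C_1m$ of $F(G)$.

Under IC the expected number of unanswered questions is at most 301. Also, $\mathbb EF(G)\le\sum_{a<b}\mathbb E|G_{ab}|\le m^2$. By Markov's inequality and Claim 1, with probability at least $0.98$ the profile matches, fewer than $C_1$ questions are unanswered, and $F(G)\le200m^2$. In that event the estimate succeeds.

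A *trial* embeds $Y$ and estimates both $F(G)$ and $F(G^Y)$, where the two matrices share $g$ and $Z$. It *passes* if $g$ is regular, both estimates succeed, and they differ by at most $2(C_0+C_1)m$.

Let $Y$ be uniform. Claim 3(a) applies to both matrices, and they differ only inside the window. So $|F(G^Y)-F(G)|\le2C_0m$ with probability $1-o(1)$, and a trial passes with probability at least $0.95$. Consequently, at least half of all tournaments pass with probability at least $0.9$.

Now let $F(Y)\ge(8C_0+8C_1+16)m$, and fix a regular $g$. Let $R$ be an optimal ranking of $G$; it is independent of $t$. By (2) and Claims 3 and 4, with probability at least $0.9-o(1)$,
$$F(G^Y)-F(G)\ \ge\ F(Y)/2-(2C_0+7)m\ >\ (2C_0+4C_1)m .$$
In that event the trial cannot pass. Accepting when a majority of $N$ independent trials pass therefore gives a weak certifier.

**Step 4. Amplify the certifier.** Given $Y$, form $Y'$ by resampling each entry above the diagonal with probability $\frac12$, and run the weak certifier on $Y'$. Repeat this independently $\lceil N^2/p^3\rceil$ times, and accept if any run accepts.

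Let $A$ be the set of tournaments that the weak certifier accepts with probability at least $p/2$. Then $\Pr[A]\ge p/2$ under the uniform distribution. Let $B$ be the set of $Y$ with $\Pr[Y'\in A\mid Y]<p^2/(4N)$. By (T3),
$$\Pr[B]^2\,p^2/4\ \le\ \Pr[B]\,p^2/(4N),$$
so $\Pr[B]\le1/N$. For $Y\notin B$, each run accepts with probability at least $p^3/(8N)$. Hence a uniform $Y$ is accepted with probability $1-o(1)$.

Suppose instead that $F(Y)\ge(2C_2+2)m$. Applying (T1) to an optimal ranking of $Y$ gives $F(Y')\ge F(Y)/2-m\ge C_2m$, except with probability $e^{-N}$. A union bound over the polynomially many runs shows that $Y$ is accepted with probability $o(1)$.

**Step 5. Hide a good ranking in a block model.** Let $\ell$ be a large constant, and use the $q=4\ell$ labels $(s,i)\in\mathbb Z_4\times[\ell]$. Write $\mathrm i=\sqrt{-1}$ and $J_{ss'}=\mathrm i^{\,s'-s}$. With $h$ as in (T4), define
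$$K=c\,\mathrm{Re}\big(J\otimes(4I-\mathrm ih)\big),\qquad c=\lambda_0\ell/8 .$$
The two factors are Hermitian and positive semidefinite, with norms at most 4 and 8. The rows of $J$ sum to zero. So $K$ is positive semidefinite with zero row sums, and $\lambda(K)\le32c/(4\ell)=\lambda_0$. We will use the entries
$$K_{(s,i),(s,j)}=4c\,\mathbf 1[i=j],\qquad K_{(0,i),(1,j)}=c\,h_{ij}.$$

Given a graph on $N'$ vertices, keep the first $N$ of them, where $N$ is the power of 4 in $(N'/4,N']$. For $a<b$, set $Y_{ab}=1$ if $ab$ is an edge and $Y_{ab}=-1$ otherwise. If the graph is $G(N',\frac12)$, then $Y$ is uniform.

Suppose that the graph is $\mathrm{SBM}_{N'}(K)$, with labels $x_a=(s_a,i_a)$. Given the labels, $\mathbb EY_{ab}=K_{x_ax_b}/\sqrt{N'}$ for $a<b$. Let
$$U_0=\{a\le N/2:s_a=0\},\qquad U_1=\{a>N/2:s_a=1\}.$$
Rank $U_0\cup U_1$ by increasing $i_a$, breaking ties by increasing $a$. A pair inside $U_0$ or inside $U_1$ makes a nonnegative expected contribution. A pair $a\in U_0$, $b\in U_1$ contributes $c/(|i_a-i_b|\sqrt{N'})$ in expectation if $i_a\ne i_b$, and zero otherwise.

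With probability $1-o(1)$, each value of $i$ occurs $(1+o(1))N/(8\ell)$ times in each of $U_0$ and $U_1$. Moreover, $\sum_{i\ne j}1/|i-j|\ge2\ell(\ln\ell-1)$. By (T1), with probability $1-o(1)$,
$$F(Y)\ \ge\ (1-o(1))\,\frac{N^2}{64\ell^2}\cdot\frac{c}{2\sqrt N}\cdot2\ell(\ln\ell-1)\ =\ (1-o(1))\,\frac{\lambda_0(\ln\ell-1)}{512}\,m .$$

Choose $\ell$ so that $\lambda_0(\ln\ell-1)/512>2C_2+2$. Then the algorithm of Step 4 detects $K$. It takes polynomial time apart from polynomially many calls to Alg, which contradicts Hypothesis 1. Since $m^{2/3-\epsilon}=N^{1-3\epsilon/2}$, the exponential statement follows in the same way. ∎

Neutrality was used only to write the uniform distribution as a mixture of members of $\Pi_m$. Some such condition is necessary, because a model consisting of a single point mass is trivially easy.

## 4 A Matching Algorithm under the Impartial Culture

The next theorem is unconditional. It shows that the exponent $2/3$ in Theorem 1 cannot be improved.

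**Theorem 2 (Subexponential Algorithm under IC).** *Kemeny Ranking and Slater Ranking have errorless algorithms that run in time $\exp(O(m^{2/3}\log^5m))\cdot\mathrm{poly}(n)$ and succeed with probability $1-O(m^{-2})$ under IC, for all $n\ge m^{20}$.*

**Proof.** Keep $f$, $\mu$, and $N=m^{2/3}$ from Section 3. Put
$$\hat G=\sqrt{3/n}\,w_P,\qquad \hat W=f(\hat G),\qquad \hat g_a=\frac1m\sum_b\hat G_{ab},\qquad \hat\xi_{ab}=\hat W_{ab}-\mu(\hat g_a-\hat g_b).$$
Number the alternatives by non-increasing $\hat g$, which is the Borda order. The algorithm returns $\bot$ unless

- (A) $\hat g_a-\hat g_b\ge(b-a)/(2m)$ whenever $b-a\ge N$;
- (B) $\|\hat\xi[I]\|\le\sqrt{|I|}\log m$ for every interval $I$.

**Claim 5.** *Suppose that (A) and (B) hold, and let $R$ maximize $H_{\hat W}$. For every $t$, at most $m^{2/3}\log^4m$ of the alternatives $1,\dots,t$ lie outside the top $t$ positions of $R$.*

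The proof is in the Appendix. By Claim 5, every prefix set of an optimal ranking belongs to an explicit family of $\exp(O(m^{2/3}\log^5m))$ sets. Appending $a$ to a prefix set $S$ adds $\sum_{b\notin S}\hat W_{ab}$ to the objective. Dynamic programming over the family therefore finds an optimal ranking.

It remains to show that the tests usually pass. By Claim 1, at a cost of $O(m^{-2})$ in probability, we may assume that $P$ is generated from $G$ and matches it. Let $\gamma=\sqrt{(\log m)/m}$, and let $\bar g$ be the average of the $g_a$.

By (T1), with probability $1-O(m^{-2})$, every alternative satisfies $\hat g_a=g_a-\bar g+O(\gamma)$. The same bound then holds between the sorted sequences. Since $\gamma=o(N/m)$, Claim 2 and (R1) give (A).

Every entry of $\hat\xi-\xi$ is $O(\gamma)$, so $\|(\hat\xi-\xi)[I]\|=O(|I|\gamma)=O(\sqrt{|I|\log m})$. Apply (T2) with $x^2=5|I|\ln m$, and take a union bound over all subsets $I$. With probability $1-O(m^{-2})$, we get $\|\xi[I]\|=O(\sqrt{|I|\log m})$ for all $I$. This gives (B). ∎

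**Corollary 1.** *Under the exponential form of Hypothesis 1, the optimal time for errorless computation of a Kemeny or Slater ranking under IC, with $n=m^{20}$ and success probability $1-1/m$, has exponent exactly $2/3$: time $\exp(m^{2/3+\epsilon})$ suffices and time $\exp(m^{2/3-\epsilon})$ does not, for every $\epsilon>0$.*

## 5 Smoothed Hardness with Three Voters

We now assume only worst-case hardness. Call a model *concentrated* if there are constants $\epsilon,k>0$ and distributions $\pi_m\in\Pi_m$, samplable in time $\mathrm{poly}(m)$, such that
$$\Pr_{R\sim\pi_m}\big[\mathrm{KT}(R,\,1\succ\dots\succ m)\le m^{2-\epsilon}\big]\ge m^{-k}.$$

**Example 2.** Under a Mallows distribution with dispersion $\varphi$, the distance to the central ranking is a sum of $m$ truncated geometric variables. Its mean is at most $m/(1-\varphi)$. So a Mallows model is concentrated whenever it allows a dispersion $\varphi\le1-m^{-1+2\epsilon}$. This includes every constant $\varphi<1$.

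**Theorem 3 (Smoothed Hardness with Three Voters).** *Fix a neutral concentrated model and an integer $n\ge3$. If Kemeny Ranking has a smoothed poly-time algorithm on profiles with $n$ voters, then NP = ZPP, and hence NP = RP. The same holds for Slater Ranking with $n=3$.*

**Proof.** Let $Q$ be a profile of $n$ rankings of $m_0$ alternatives. Let $M=w_Q$ for Kemeny and $M=\mathrm{sgn}(w_Q)$ for Slater. Computing the integer $F(M)$ is NP-hard for every fixed $n\ge3$ in the first case, and for $n=3$ in the second (Madarasi 2026; see also Peters 2026).

Choose an integer $b=\mathrm{poly}(m_0)$ with $b^\epsilon>4nm_0^2$. Replace each alternative by a block of $b$ consecutive clones, ordered identically in all votes. This gives a profile $\hat Q$ on $m=m_0b$ alternatives, with corresponding matrix $\hat M$. We have
$$F(\hat M)=b^2F(M)+\nu m_0\tbinom b2,$$
where $\nu=n$ for Kemeny and $\nu=1$ for Slater. Indeed, in any ranking the pairs from different blocks contribute $b^2$ times the average value of a random transversal of the blocks, which is at most $b^2F(M)$. Keeping the blocks contiguous attains this bound and also maximizes the contribution inside each block.

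Draw vote $j$ from the renaming of $\pi_m$ centered at $\hat Q_j$. Resample the whole profile until every vote is within distance $m^{2-\epsilon}$ of its center. This event has probability at least $m^{-kn}$. So the sampling, and the algorithm run on the resulting profile $P$, take expected polynomial time.

The matrix $M_P$ of this profile satisfies
$$|F(M_P)-F(\hat M)|\le2nm^{2-\epsilon}<b^2/2 .$$
An optimal ranking of $P$ therefore determines $F(M)$ by rounding, with zero error. ∎

With at most two voters, any vote is optimal under both rules, so three is the smallest possible number.

## 6 Summary and Future Work

Under the weak Kesten–Stigum hypothesis, Kemeny and Slater are hard under every neutral model. Under its exponential form, their errorless complexity under IC with $m^{20}$ voters is governed by the exponent $2/3$. Three questions remain open:

- Can the hypothesis be replaced by the planted clique conjecture?
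- Is IC hard with a constant number of voters?
- Does the lower bound extend to algorithms that occasionally return a suboptimal ranking without saying so?

## Appendix: Proofs

### Proof of Claim 1

View antisymmetric matrices as vectors of dimension $\binom m2$, and let $\Sigma\succeq I$ be the covariance of $G$. Let $X(R)$ be the margin matrix of the single vote $R$.

For a uniform ranking $U$, we have $\mathbb EX_{ab}^2=1$ and $\mathbb EX_{ab}X_{ac}=1/3$, and disjoint pairs are uncorrelated. So $\sqrt3X(U)$ also has covariance $\Sigma$. Put $v(R)=\sqrt3\,\Sigma^{-1/2}X(R)$. Then $v(U)$ has mean zero and identity covariance, and $\|v(R)\|\le2m$ for all $R$.

*The map.* Let $s=\sqrt n$ and $y_n=\sqrt{n+s}\,\Sigma^{-1/2}G$. For $j=n,\dots,1$, put $r=s+j-1$, draw $R_j$ with probability proportional to
$$\exp\big(-\|y_j-v(R_j)\|^2/(2r)\big),$$
and set $y_{j-1}=y_j-v(R_j)$. Output $P=(R_1,\dots,R_n)$.

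*The law of the output.* Let $\nu_r$ be the law of $v(U)+\mathcal N(0,rI)$. If $y_j$ had law $\nu_r$, then by Bayes' rule $R_j$ would be uniform and $y_{j-1}$ would be an independent $\mathcal N(0,rI)$ vector.

Let $\phi$ be the density of $\mathcal N(0,rI)$. Its third derivative in a direction $v$ has $L^1$ norm $O(\|v\|^3r^{-3/2})$. This also bounds the $L^1$ remainder in the second-order Taylor expansion of $\phi(\cdot-v)$. The vector $v(U)$ and a standard Gaussian vector have the same first two moments, and the cubes of their norms have mean $O(m^3)$. Therefore
$$d_{\mathrm{TV}}\big(\nu_r,\ \mathcal N(0,(r+1)I)\big)=O(m^3r^{-3/2}).$$

The vector $y_n$ has law $\mathcal N(0,(n+s)I)$, and the errors add over the steps. So $(P,y_0)$ is within $O(m^3/\sqrt s)=O(m^3n^{-1/4})$ of the *ideal law*, under which $P$ is IC and $y_0$ is an independent $\mathcal N(0,sI)$ vector.

*Matching.* By construction,
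$$\sqrt{3/n}\,w_P-G=\big(\sqrt{1+s/n}-1\big)G-\Sigma^{1/2}y_0/\sqrt n .$$
The entries of $G$ are $\mathcal N(0,3)$, and so are those of $\Sigma^{1/2}y_0/\sqrt s$ under the ideal law. Thus, except with probability $O(m^3n^{-1/4})+e^{-\Omega(m)}$, every entry of the difference is at most $2mn^{-1/4}\le m^{-2}$ in absolute value. The signs then agree unless some $|G_{ab}|\le2mn^{-1/4}$, which has probability $O(m^3n^{-1/4})$.

*Efficiency.* The weight of a ranking $R$ at step $j$ is proportional to $e^{\beta(R)}$, where
$$\beta(R)=\langle y_j,v(R)\rangle/r-\|v(R)\|^2/(2r).$$
If $\|y_j\|\le r/(4m)$, then $|\beta(R)|\le1$. In that case we propose uniform rankings and accept each with probability $e^{\beta(R)-1}\ge e^{-2}$. We abort, with an arbitrary output, if $\|y_j\|>r/(4m)$ or if $n$ consecutive proposals are rejected.

Under the ideal law, $y_j=y_0+\sum_{i\le j}v(R_i)$. Applying (T1) to each coordinate gives
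$$\Pr\big[\|y_j\|>r/(4m)\big]\le m^2e^{-\Omega(r/m^6)} .$$
Since $r\ge m^{10}$, aborting adds only $O(m^3n^{-1/4})+e^{-\Omega(m)}$ to the error. ∎

### Proof of Claim 2

Let $\Phi$ be the standard normal distribution function. By the Dvoretzky–Kiefer–Wolfowitz inequality, with probability at least $1-2e^{-N^2/(8m)}$,
$$|1-\Phi(g_a)-a/m|\le N/(4m)\quad\text{for all }a .$$

If $b-a\ge N$, then $\Phi(g_a)-\Phi(g_b)\ge(b-a)/(2m)$. Since $\Phi'\le0.4$, this gives (R1).

In the range of (R2), we have $g_a,g_b\in[-1,1]$ and $\Phi(g_a)-\Phi(g_b)\le1.5N/m$. Since $\Phi'\ge0.24$ on $[-1,1]$, this gives (R2). ∎

### Proof of Claim 3

**Part (a).** By (R2), the means contribute at most $\binom N2\cdot7N/m\le4m$ to $F(W[S_t])$.

For the noise, cut a ranking of $S_t$ into $2^i$ equal blocks, for $i=1,\dots,\log_2N$. At most $N^22^{-i}$ pairs are first separated at level $i$. These pairs and their orientations are determined by the assignment of alternatives to blocks, and there are at most $2^{iN}$ assignments.

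Apply (T1) with $\Lambda=2iN$. Except with probability $e^{-iN}$, level $i$ contributes at most $2N^{3/2}\sqrt{i2^{-i}}$ in every ranking. Summing over $i$ gives $F(\xi[S_t])=O(m)$. A union bound over $t$ proves (a).

**Part (b).** For a ranking $R$, let $\mathrm{pos}(a)$ be the position of $a$, and let $d_a=|\mathrm{pos}(a)-a|$. Let $\mathrm{Inv}$ be the set of pairs $a<b$ with $b\succ_Ra$.

Passing from $R$ to $R^t$ reverses exactly those pairs of $\mathrm{Inv}$ that are separated at $t$ or at $t+N$. Hence
$$\frac12\sum_{t\in\mathbb Z}\delta_t(R)=-\sum_{(a,b)\in\mathrm{Inv}}\omega_{ab}W_{ab},\tag{3}$$
where $\omega_{ab}$ counts the integers $t$ with $a\le t<b$ or $a\le t+N<b$. In particular, $b-a\le\omega_{ab}\le2(b-a)$.

We show that (3) is $O(m^2)$ for all $R$ simultaneously. Recall that $N^3=m^2$, and put
$$V=\sum_{\mathrm{Inv}}(b-a)^2,\qquad u=m+\sum_ad_a^2/N^2 .$$

*Comparing $u$ and $V$.* An alternative displaced by $d_a$ is inverted with at least $d_a$ alternatives on one side of it. Their distances from $a$ sum to at least $d_a^2/2$. Each pair is counted at most twice, so $\sum_ad_a^2\le4\sum_{\mathrm{Inv}}(b-a)$.

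For $L\ge1$, the pairs with $b-a\le LN$ contribute at most $m(LN)^2$ to the last sum, and the others contribute at most $V/(LN)$. Therefore
$$u\le5L^2m+\frac{4V}{Lm^2}.\tag{4}$$

*The means.* We have $\mu(g_a-g_b)\ge0$ for all $a<b$. By (R1), $\mu(g_a-g_b)\ge(b-a)/(2m)$ when $b-a\ge N$. The pairs with $b-a<N$ contribute at most $mN^3=m^3$ to $V$. So
$$\sum_{\mathrm{Inv}}\omega_{ab}\,\mu(g_a-g_b)\ge\frac V{2m}-\frac{m^2}2.\tag{5}$$

*The noise.* Write $N=2^D$, and let $r_j(a)=\lceil\mathrm{pos}(a)/2^j\rceil$ for $0\le j\le D$. Partition $\mathrm{Inv}$ as follows:

- $I_D$ consists of the inversions separated by $r_D$;
- for $j<D$, the set $I_j$ consists of the inversions separated by $r_j$ but not by $r_{j+1}$.

The set $I_j$ is determined by the vector $r_j$. Let $\sigma_j^2=\sum_{I_j}\omega_{ab}^2$. Clearly $\sigma_D^2\le4V$.

Every inversion satisfies $b-a\le d_a+d_b$, so $\omega_{ab}^2\le8(d_a^2+d_b^2)$. For $j<D$, each alternative lies in at most $2^j$ pairs of $I_j$. Thus $\sigma_j^2\le8\cdot2^jN^2u$ for $j<D$.

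Fix $j$, put $\theta=2^j/N$, and encode $r_j$ by $z_a=r_j(a)-\lceil a/2^j\rceil$. Apply (T1) to each possible $z$, with
$$\Lambda_j(z)=\theta\|z\|_1+m\ln(3/\theta)+m .$$
Since $\sum_{z\in\mathbb Z^m}e^{-\theta\|z\|_1}\le(3/\theta)^m$, the total failure probability is at most $e^{-m}$. So, with probability at least $1-(D+1)e^{-m}$, for all $R$ and all $j$,
$$-\sum_{I_j}\omega_{ab}\xi_{ab}\le\sigma_j\sqrt{2\Lambda_j}.$$

We have $|z_a|\le d_a/2^j+1$, so $\theta\|z\|_1\le\sum_ad_a/N+m\le2u$. Hence $\Lambda_j\le(5+D-j)u$. The levels $j<D$ together contribute at most
$$4mu\sum_{i\ge1}2^{-i/2}\sqrt{5+i}\ \le\ 30mu .$$
Level $D$ contributes at most $\sqrt{40Vu}\le V/(4m)+40mu$.

*Conclusion.* Combine these bounds with (4) and (5), taking $L=1120$. The quantity (3) is at most
$$\frac{m^2}2-\frac V{4m}+70mu\ \le\ \Big(\frac12+350L^2\Big)m^2 .$$

If $R$ satisfies (1), then $\delta_t(R)\ge-1$ for every $t$, and $\delta_t(R)=0$ unless $-N<t<m$. The nonnegative numbers $\delta_t(R)+1$, for $t\in T$, therefore sum to $O(m^2)$. Since $|T|=m/4$, Markov's inequality proves (b). ∎

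### Proof of Claim 5

Let $\mathrm{pos}$ denote positions in $R$. Fix $t$, and let $x$ be the number of $a\le t$ with $\mathrm{pos}(a)>t$. Define
$$\Gamma=\{(a,b):a\le t<b,\ \mathrm{pos}(a)>\mathrm{pos}(b)\},\qquad\Psi=\sum_\Gamma(b-a).$$

Exactly $x$ alternatives $b>t$ have $\mathrm{pos}(b)\le t$. So $\Gamma$ contains an $x\times x$ rectangle, which gives $\Psi\ge x^3$. Moving $1,\dots,t$ to the top cannot improve $R$, so $\sum_\Gamma\hat W_{ab}\le0$. The pairs with $b-a<N$ contribute at most $N^3=m^2$ to $\Psi$. By (A),
$$\frac{\Psi-m^2}{4m}\le\Big|\sum_\Gamma\hat\xi_{ab}\Big|.\tag{6}$$

We need a bound on nuclear norms. Consider the 0/1 matrix $\mathbf 1[\mathrm{pos}(a)>\mathrm{pos}(b)]$, restricted to a row set $A$ and a column set $B$. Classify its ones by the highest bit in which the two positions differ. Each class is a union of rectangles with disjoint rows and disjoint columns. By Cauchy–Schwarz, each class has nuclear norm at most $\sqrt{|A||B|}$, so the matrix has nuclear norm $O(\log m)\sqrt{|A||B|}$.

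Suppose that the matrix has $e$ ones. Its row supports are nested, so we may sort them in decreasing order. The ones in rows $2^s,\dots,2^{s+1}-1$ then lie in a rectangle of area at most $e$. Summing over $s$ shows that the nuclear norm is $O(\log^2m)\sqrt e$.

Now split $\Gamma$ into $O(\log^2m)$ pieces, according to the integers $i,j$ with
$$2^i\le t+1-a<2^{i+1},\qquad 2^j\le b-t<2^{j+1}.$$
Let $\Delta=2^{\max(i,j)}$. Every pair in the piece has $b-a\ge\Delta$, so the piece has at most $\Psi/\Delta$ pairs. All of its alternatives lie in an interval of length at most $4\Delta$. By (B) and the duality of the operator and nuclear norms, the piece contributes at most
$$2\sqrt\Delta\log m\cdot O(\log^2m)\sqrt{\Psi/\Delta}=O(\log^3m)\sqrt\Psi$$
to the right side of (6).

Hence $\Psi\le m^2+O(m\log^5m)\sqrt\Psi$, so $\Psi=O(m^2\log^{10}m)$. For large $m$, it follows that $x\le\Psi^{1/3}\le m^{2/3}\log^4m$. ∎
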